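\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[From Poincar\'e to logarithmic Sobolev]{From Poincar\'e to weighted logarithmic Sobolev inequality along the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

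\begin{abstract}
We show that a time of order $\log n$ of heat flow turns any Poincar\'e inequality on $\R^n$ into a logarithmic Sobolev inequality, up to an almost constant weight or to a small change of measure. No convexity is assumed, and the order $\log n$ is optimal. The proof rests on a dimension-free bound for conditional covariances under Gaussian noise. Log-concave measures need no smoothing. In general smoothing is needed, which answers a question of Cattiaux, Guillin and Wu in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Cattiaux, Guillin and Wu \cite{CGW} showed by a Lyapunov argument that the measure $d\mu=Z^{-1}e^{-|x|}dx$ on $\R^n$ satisfies the weighted logarithmic Sobolev inequality
\begin{equation}\label{wlsi}
\Ent_\mu(f^2)=\mu\Big(f^2\log\frac{f^2}{\mu(f^2)}\Big)\le\int|\nabla f|^2\,\omega\,d\mu
\end{equation}
with $\omega(x)=C(n)(1+|x|)$. This extends a one dimensional result of Bobkov and Ledoux \cite{BL}. They asked \cite[Section 2.3.2]{CGW} whether the same holds for every measure satisfying a Poincar\'e inequality.

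The weight records how far a Poincar\'e inequality is from a logarithmic Sobolev inequality. In high dimension one wants to know its size where the measure lives. There $|x|$ is typically of order $\sqrt n$, whereas for a product of exponential laws tensorization gives the weight $C(1+\max_i|x_i|)$, of order $\log n$. Our purpose is to find in which sense every measure with a spectral gap behaves as well as this product.

The answer depends on the scale at which the measure is observed. Normalize the Poincar\'e constant of $\mu$ to be $1$, and let $\mu_r=\mu*\gamma_r$, where $\gamma_r=N(0,r\Id)$. At small scales the answer is negative. No weight fixed in advance works for all $\mu$, even on the line. For $r$ below a universal constant, every weight for $\mu_r$ may have mean at least $c\sqrt n$. Our main result is that as soon as $r\ge C\log(en)$,
$$
\Ent_{\mu_r}(f^2)\le\int|\nabla f|^2\,\omega\,d\mu_r\qquad\text{with}\qquad\|\omega-8r\|_{L^2(\mu_r)}\le e^{-cr},
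$$
with no further assumption on $\mu$. Moreover $\mu_r$ is within relative entropy $e^{-cr}$ of a measure satisfying the ordinary logarithmic Sobolev inequality with constant $8r$. When $\mu$ is log-concave, $\mu$ itself satisfies \eqref{wlsi} with a Lipschitz weight of mean $O(\log(en))$.

The proof has three steps:
\begin{enumerate}
\item show that $\mu_r$ is uniformly log-concave outside a set of measure $Cne^{-cr}$;
\item deduce a logarithmic Sobolev inequality with a small potential;
\item trade the potential for a weight, or for a small change of measure.
\end{enumerate}
In the second step, we say that a probability measure $m$ satisfies a logarithmic Sobolev inequality with constant $\lambda$ and potential $W\ge0$ if
\begin{equation}\label{pot}
\Ent_m(f^2)\le\lambda\int|\nabla f|^2dm+\int Wf^2dm .
\end{equation}
The first step contains the main new idea.

Weighted inequalities of the form \eqref{wlsi} were derived from super Poincar\'e inequalities in \cite{Wang,CGW}, and by curvature arguments for Cauchy measures in \cite{Hug}. For log-concave measures, the closest result we know is that of Mikulincer and Shenfeld \cite{MS}, whose bounds on the Brownian transport map yield weights with polylogarithmic moments. The preprint \cite{OAI} gives a constant weight for log-concave measures with subgaussian marginals. Logarithmic Sobolev inequalities for Gaussian convolutions are studied in \cite{Zim,BGMZ,CCN}. For a measure supported in a ball of radius $\sqrt n$, these works give a constant of order $r$ once $r$ is of order $n$.

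The first step is a statement about the covariance process of Eldan's stochastic localization \cite{Eld}. For log-concave measures, its largest eigenvalue is controlled in \cite{Eld,KL22} (see \cite{Let} for the sharp order of the third moment bound used there), and the number of its large eigenvalues in \cite{Guan,KL25}. Those arguments use the log-concavity of the conditional laws. Here we know nothing about the conditional laws, not even that they have a spectral gap, so a different method is required.

\section{Results and examples}

\subsection{Framework and main theorem}

Let $\cA$ be the algebra generated by the constants and $C_c^\infty(\R^n)$. Functional inequalities are stated for $f\in\cA$. We write $|\cdot|$ for the Euclidean norm of vectors and tensors, and $P_rf=f*\gamma_r$. The letters $C,c$ denote universal positive constants, and $C_p,c_p$ constants depending only on $p$. Their values may change from line to line. Relative entropy and relative Fisher information are denoted by $H$ and $I$. Thus for a probability measure $\eta=f^2m$ we have $H(\eta|m)=\Ent_m(f^2)$ and $I(\eta|m)=4\int|\nabla f|^2dm$.

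Let $\mu$ be a centered probability measure on $\R^n$, possibly singular, such that
\begin{equation}\label{P}
\Var_\mu(f)\le\int|\nabla f|^2d\mu .
\end{equation}
Other values of the Poincar\'e constant are reached by a dilation. Let $X\sim\mu$ and $G\sim\gamma_1$ be independent, so that $Y=X+\sqrt r\,G$ has law $\mu_r$.

We use the following standard facts \cite{BGL}. Inequality \eqref{P} extends to all smooth $f$ with $f,\nabla f\in L^2(\mu)$. It implies $(\E|X|^p)^{1/p}\le C_p\sqrt n$. The Poincar\'e constant of $\mu_r$ is at most $1+r$. Finally, Rothaus' lemma states that for any probability measure $m$,
\begin{equation}\label{rot}
\Ent_m(f^2)\le\Ent_m\big((f-m(f))^2\big)+2\Var_m(f).
\end{equation}

\begin{theorem}\label{main}
Let $p\ge2$. Assume that $\mu$ satisfies \eqref{P} and that $r\ge C_p\log(en)$.
\begin{enumerate}
\item There is a weight $\omega\ge8r$, with $\|\omega-8r\|_{L^p(\mu_r)}\le e^{-c_pr}$, such that
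$$\Ent_{\mu_r}(f^2)\le\int|\nabla f|^2\,\omega\,d\mu_r .$$
\item There is a probability measure $\nu$, with $H(\nu|\mu_r)\le e^{-c_pr}$, such that
$$\Ent_\nu(f^2)\le8r\int|\nabla f|^2d\nu .$$
\end{enumerate}
If in addition $d\mu=e^{-V}dx$, where $V:\R^n\to\R$ and $V+|x|^2/(4r)$ is convex, then both statements hold with $\mu$ in place of $\mu_r$ and $40r$ in place of $8r$.
\end{theorem}

Write $d\mu_r=e^{-V_r}dy$, $a_r(y)=\E[X|Y=y]$ and $A_r(y)=\Cov(X|Y=y)$. Differentiation under the integral gives
\begin{equation}\label{tweedie}
\nabla V_r(y)=\frac{y-a_r(y)}r,\qquad\nabla^2V_r=\frac{\Id}r-\frac{A_r}{r^2}.
\end{equation}
Theorem \ref{main} will be deduced from the next estimate, which is dimension-free.

\begin{theorem}\label{cov}
Assume \eqref{P} and let $K=150$. For $r>0$, let $\mathsf P(y)$ be the orthogonal projection onto the sum of the eigenspaces of $A_r(y)$ with eigenvalue at least $K$. Then
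$$\E\,\mathsf P(Y)\le Ce^{-r/50}\,\Id .$$
In particular $\mu_r(\|A_r\|_\op\ge K)\le Cne^{-r/50}$.
\end{theorem}

\begin{remark}
By \eqref{tweedie}, for $r\ge2K$ we get $\Id/(2r)\le\nabla^2V_r\le\Id/r$ outside a set of $\mu_r$-measure at most $Cne^{-r/50}$. An exceptional set is unavoidable in Theorem \ref{cov}. For the two-sided exponential law, $A_r(y)$ is close to $r$ when $|y|\ge Cr$, so the exponential rate has the right order. On the failure of global Hessian bounds along the heat flow, see \cite{BP}.
\end{remark}

\begin{remark}
The examples below show that statement (1) fails for $r\le c\log n$, and that both statements fail by a factor $\sqrt n$ for small $r$. We do not know whether polylogarithmic constants already hold when $r$ is a large universal constant.
\end{remark}

\subsection{Conditional covariances}\label{sec:cov}

We prove Theorem \ref{cov}. We expand functions of $(X,G)$ in Hermite polynomials of $G$ alone. The Poincar\'e inequality shows that, up to degree $cr$, conditioning on $Y$ and multiplying by $A_r(Y)$ are bounded and almost preserve the degree. A vector field on which $A_r$ is large must then live in high degrees, so it is almost orthogonal to the constants. This scheme is modelled on the Combes--Thomas estimate \cite{CT}. The device of subtracting a polynomial so that the Poincar\'e inequality can be iterated is known; see \cite{LL} and the account of the recent proofs of the KLS conjecture in \cite{LZ}.

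We may assume $r\ge64$. Set $D=\lfloor r/64\rfloor-1$, so that
\begin{equation}\label{D}
\sqrt{(k+1)/r}\le1/8\qquad\text{for }0\le k\le D .
\end{equation}
Let $\cH$ be the space of square integrable functions of $(X,G)$, scalar or $\R^n$-valued, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. A function $\phi\in L^2(\mu_r)$ is identified with $\phi(Y)\in\cH$. We put $\Pi=\E[\,\cdot\,|Y]$.

For $F\in\cH$, let $F_k(x,\cdot)$ be the projection of $F(x,\cdot)$ onto the $k$-th Hermite space of $L^2(\gamma_1)$. Thus $F=\sum_kF_k$ is an orthogonal decomposition. The notations $F_{\le k}$, $F_{\ge k}$ and $F_{>k}$ stand for the corresponding partial sums. Let $\cP_d$ be the space of polynomials in $Y$ of degree at most $d$. Note that $q_{>d}=0$ for $q\in\cP_d$.

The Poincar\'e inequality enters through the following lemma.

\begin{lemma}\label{ladder}
Let $\zeta\in L^2(\mu_r;\R^n)$ and $\phi\in L^2(\mu_r)$, and assume that $h=X\cdot\zeta(Y)+\phi(Y)$ belongs to $\cH$. For each $d\le D$ there is $q\in\cP_d$ such that $\tilde h=h-q$ satisfies
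$$\|\tilde h_k\|\le\|\zeta_k\|+\tfrac18\|\tilde h_{k+1}\|,\qquad0\le k\le d .$$
\end{lemma}

\begin{proof}
The functions $\phi$ and $\zeta$ are square integrable for some translate of $\gamma_r$, so $P_r\phi$ and $P_r\zeta$ are smooth on $\R^n$. For $q\in\cP_d$ define the symmetric $k$-tensors
$$c_k(x)=\sum_{i=1}^nx_i\,\nabla^kP_r\zeta^i(x)+\nabla^kP_r(\phi-q)(x),$$
where $\zeta^i$ are the components of $\zeta$. Parseval's formula for Hermite expansions reads
$$\|\tilde h_k\|^2=\frac{r^k}{k!}\int|c_k|^2d\mu,\qquad\|\zeta_k\|^2=\frac{r^k}{k!}\int|\nabla^kP_r\zeta|^2d\mu .$$
The map $q\mapsto(\E\nabla^kq(Y))_{k\le d}$ is triangular with respect to the degree, and is a bijection from $\cP_d$ onto the families of symmetric tensors of orders $0,\dots,d$. We can therefore choose $q$ so that $\mu(c_k)=0$ for all $k\le d$.

Now $\partial_ic_k=\nabla^kP_r\zeta^i+c_{k+1}(e_i,\cdot)$. Applying \eqref{P} to each entry of $c_k$ gives
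$$\|c_k\|_{L^2(\mu)}\le\|\nabla^kP_r\zeta\|_{L^2(\mu)}+\|c_{k+1}\|_{L^2(\mu)} .$$
Multiply by $\sqrt{r^k/k!}$ and use \eqref{D}.
\end{proof}

\begin{lemma}\label{band}
Let $k\le d\le D$ and let $F\in\cH$ satisfy $F_{>k}=0$. Then $\dist(\Pi F,\cP_d)\le4^{k-d}\|F\|$.
\end{lemma}

\begin{proof}
We may take $F$ scalar with $\|F\|=1$. Put $R=\Pi F-F$ and $v_j=\|R_{\ge j}\|\le1$. Lemma \ref{ladder} with $\zeta=0$ provides $q\in\cP_d$ such that $u=\Pi F-q$ satisfies
$$u_{>d}=R_{>d},\qquad\|u_j\|\le8^{j-d-1}v_{d+1}\quad(j\le d).$$
Since $R$ is orthogonal to all functions of $Y$,
$$0=\langle R,u\rangle\ge v_{d+1}^2-v_{d+1}\sum_{j\le d}8^{j-d-1}v_j .$$
Hence $v_{d+1}\le\sum_{j\le d}8^{j-d-1}v_j$ for every $d$ with $k\le d\le D$. The bound $v_j\le4^{k-j}$ is trivial for $j\le k$. It propagates to all $j\le D+1$, because
$$\sum_{j\le d}8^{j-d-1}4^{k-j}\le4^{k-d-1}\sum_{i\ge1}2^{-i}.$$
Finally $\|u\|\le\frac87v_{d+1}\le4^{k-d}$.
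\end{proof}

We measure how far $F$ lies from the low degrees with the norm
$$[F]=\max\Big(\|F\|,\ \max_{0\le k\le D}2^{D-k}\|F_{\le k}\|\Big).$$
For functions of $Y$, it can be estimated by testing against polynomials.

\begin{lemma}\label{test}
Let $\psi$ be a function of $Y$ with $\|\psi\|\le M$. Assume that $|\langle\psi,q\rangle|\le2^{j-D}M\|q\|$ for all $j\le D$ and $q\in\cP_j$. Then $[\psi]\le6M$. In particular $[\Pi F]\le6[F]$ for every $F\in\cH$.
\end{lemma}

\begin{proof}
Let $k\le D$, and let $F$ satisfy $\|F\|=1$ and $F_{>k}=0$. Denote by $q^{(j)}$ the orthogonal projection of $\Pi F$ onto $\cP_j$, and write
$$\Pi F=q^{(k)}+\sum_{j=k}^{D-1}\big(q^{(j+1)}-q^{(j)}\big)+\big(\Pi F-q^{(D)}\big).$$
By Lemma \ref{band},
$$|\langle\psi,F\rangle|=|\langle\psi,\Pi F\rangle|\le M\Big(2^{k-D}+\sum_{j=k}^{D-1}2^{j+1-D}4^{k-j}+4^{k-D}\Big)\le6M\,2^{k-D}.$$
This proves the first assertion. The second follows from $\langle\Pi F,q\rangle=\langle F_{\le j},q\rangle$ for $q\in\cP_j$.
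\end{proof}

\begin{lemma}\label{mult}
If $\chi$ and $A_r\chi$ are bounded vector fields, then
$$[A_r\chi]\le144\max\big([\chi],\|A_r\chi\|\big).$$
\end{lemma}

\begin{proof}
Let $M=\max([\chi],\|A_r\chi\|)$ and $h=(X-a_r(Y))\cdot\chi(Y)$. Then $\Pi h=0$ and $\|h\|^2=\langle A_r\chi,\chi\rangle\le M^2$. Apply Lemma \ref{ladder} to $h$ with $d=D$. The resulting $\tilde h$ satisfies $\|\tilde h_{>D}\|=\|h_{>D}\|\le M$ and
$$\|\tilde h_k\|\le2^{k-D}M+\tfrac18\|\tilde h_{k+1}\|,\qquad k\le D .$$
By downward induction $\|\tilde h_k\|\le2^{k+1-D}M$ for $k\le D$, and summing squares gives $[\tilde h]\le3M$. Since $h=\tilde h-\Pi\tilde h$, Lemma \ref{test} yields $[h]\le21M$.

Next let $\zeta\in\cP_j$ be a polynomial vector field, with $j\le D$. Apply Lemma \ref{ladder} to $X\cdot\zeta(Y)$ with $d=j$. We obtain $g=X\cdot\zeta(Y)-q(Y)$ such that $g_{>j}=0$ and $\|g\|\le\|\zeta\|+\frac18\|g\|$. As $\Pi h=0$,
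$$|\langle A_r\chi,\zeta\rangle|=|\langle h,X\cdot\zeta(Y)\rangle|=|\langle h_{\le j},g\rangle|\le2^{j-D}\cdot21M\cdot\tfrac87\|\zeta\| .$$
Lemma \ref{test}, applied with $24M$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
Fix a unit vector $e$. Let $\chi^{(j)}=A_r^{-j}\mathsf Pe$, the inverse being taken on the range of $\mathsf P$. These fields are bounded and satisfy $A_r\chi^{(j+1)}=\chi^{(j)}$ and $\|\chi^{(j)}\|\le K^{-j}\|\chi^{(0)}\|$. Lemma \ref{mult} gives
$$[\chi^{(j)}]\le144\max\big([\chi^{(j+1)}],\,K^{-j}\|\chi^{(0)}\|\big).$$
Since $K>144$, iteration shows that for every $j$,
$$[\chi^{(0)}]\le\max\big(144^j[\chi^{(j)}],\,144\|\chi^{(0)}\|\big).$$
The first term is at most $2^D(144/K)^j$, which tends to $0$. Hence $[\chi^{(0)}]\le144\|\chi^{(0)}\|$. The constant field $e$ has degree $0$, so
$$\|\chi^{(0)}\|^2=\langle\chi^{(0)},e\rangle\le2^{-D}[\chi^{(0)}]\le144\cdot2^{-D}\|\chi^{(0)}\| .$$
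Thus $\E\,e\cdot\mathsf P(Y)e=\|\chi^{(0)}\|^2\le144^2\,4^{-D}\le Ce^{-r/50}$. Taking the trace gives the last assertion.
\end{proof}

\subsection{Logarithmic Sobolev inequality with a potential}

We now follow the Fisher information along the heat flow, as in the multiscale Bakry--\'Emery method \cite{BBD,CE}. On the exceptional set the curvature may be very negative. An integration by parts converts its contribution into a potential.

\begin{proposition}\label{potential}
Assume \eqref{P}. For each $r\ge8K$ there is a function $W_r\ge0$ with the following properties.
\begin{enumerate}
\item If $p\ge2$ and $r\ge C_p\log(en)$, then $\|W_r\|_{L^p(\mu_r)}\le e^{-c_pr}$.
\item The measure $\mu_r$ satisfies \eqref{pot} with constant $4r$ and potential $W_r$.
\item If $d\mu=e^{-V}dx$, where $V:\R^n\to\R\cup\{+\infty\}$ and $V+|x|^2/(4r)$ is convex, then $\mu$ satisfies \eqref{pot} with constant $20r$ and potential $P_rW_r$.
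\end{enumerate}
\end{proposition}

\begin{proof}
For $s\ge r$ define
$$\phi_s=\frac2{s^2}\big(\|A_s\|_\op-K\big)_+,\qquad\Theta_s=\frac n4\phi_s^2+s\,|\phi_s\nabla V_s-\nabla\phi_s|^2,$$
and set
$$W_r=\int_r^\infty s\,P_{s-r}\Theta_s\,ds .$$

(1). The function $\phi_s$ is locally Lipschitz, so $\Theta_s=0$ almost everywhere on $\{\|A_s\|_\op\le K\}$. With $Y=X+\sqrt s\,G$, we have $\|A_s\|_\op\le\E[|X|^2|Y]$ and $|\nabla V_s|\le s^{-1/2}\E[|G|\,|Y]$. The derivative of $A_s$ is $1/s$ times the third centered conditional moment of $X$, so $|\nabla\|A_s\|_\op|\le8s^{-1}\E[|X|^3|Y]$. It follows that $\|\Theta_s\|_{L^{2p}(\mu_s)}\le C_pn^3$. By Jensen's inequality, H\"older's inequality and Theorem \ref{cov},
$$\|P_{s-r}\Theta_s\|_{L^p(\mu_r)}\le\|\Theta_s\|_{L^p(\mu_s)}\le C_pn^4e^{-s/(100p)} .$$
Integrating in $s$ proves (1). It also shows that $W_r\in L^2(\mu_r)$ for all $r\ge8K$.

(2). We first prove
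\begin{equation}\label{HI}
H(\eta|\mu_r)\le r\,I(\eta|\mu_r)+\int W_r\,d\eta
\end{equation}
for $\eta=\sigma*\gamma_\delta$, where $\sigma$ is a compactly supported probability measure and $\delta>0$. For $s\ge r$ put
$$\eta_s=\eta*\gamma_{s-r},\qquad w=\nabla\log\frac{d\eta_s}{d\mu_s},\qquad J(s)=\int|w|^2d\eta_s .$$
The measures $\eta_s$ have Gaussian tails. The derivatives of the log-densities of $\eta_s$ and $\mu_s$ are conditional cumulants, up to affine terms, and grow at most polynomially. This justifies the integrations by parts below. The standard identities for two solutions of the heat equation are
$$\frac d{ds}H(\eta_s|\mu_s)=-\frac12J(s),\qquad J'(s)=-\int\big(|\nabla w|^2+2\,w\cdot\nabla^2V_s\,w\big)d\eta_s .$$
By \eqref{tweedie} and $s\ge8K$,
$$-2\,w\cdot\nabla^2V_s\,w\le\Big(-\frac7{4s}+\phi_s\Big)|w|^2 .$$
Since $w-\nabla V_s$ is the gradient of the log-density of $\eta_s$,
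\begin{align*}
\int\phi_s|w|^2d\eta_s&=\int\big(-\phi_s\operatorname{div}w+w\cdot(\phi_s\nabla V_s-\nabla\phi_s)\big)d\eta_s\\
&\le\int\Big(|\nabla w|^2+\frac{|w|^2}{4s}+\Theta_s\Big)d\eta_s ,
\end{align*}
where we used $|\operatorname{div}w|\le\sqrt n\,|\nabla w|$. Therefore $J'(s)\le-\frac3{2s}J(s)+\eta_s(\Theta_s)$, and
$$J(s)\le\Big(\frac rs\Big)^{3/2}J(r)+\int_r^s\Big(\frac us\Big)^{3/2}\eta_u(\Theta_u)\,du .$$
By convexity of the relative entropy, $H(\eta_s|\mu_s)\le\E|Y'-Y''|^2/(2(s-r))$ for independent $Y'\sim\eta$ and $Y''\sim\mu_r$. This tends to $0$, so
$$H(\eta|\mu_r)=\frac12\int_r^\infty J(s)\,ds\le rJ(r)+\int_r^\infty u\,\eta_u(\Theta_u)\,du ,$$
which is \eqref{HI}.

Now let $\eta=f^2\mu_r$ with $f\in C_c^\infty$ and $\mu_r(f^2)=1$. Apply \eqref{HI} to $\eta*\gamma_\delta$ and let $\delta\to0$. For small $\delta$, the densities of these measures with respect to $\mu_r$ are uniformly bounded, and they converge pointwise to $f^2$. So the entropy and the potential term converge. For the remaining term, write
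$$I(\eta|\mu_r)=I(\eta|dy)+\int\big(|\nabla V_r|^2-2\Delta V_r\big)d\eta ,$$
and recall that convolution decreases $I(\cdot|dy)$. Hence $\limsup_{\delta\to0}I(\eta*\gamma_\delta|\mu_r)\le I(\eta|\mu_r)$. This proves \eqref{pot} for $f\in C_c^\infty$, and a cutoff extends it to $\cA$.

(3). Let $\sigma=f^2\mu$ be a probability measure, with $f\in C_c^\infty$, and let $\sigma_r=\sigma*\gamma_r$. Let $\mu^y$ be the law of $X$ given $Y=y$, and let $\sigma^y$ be the probability measure proportional to $f^2\mu^y$. Then
$$H(\sigma|\mu)=H(\sigma_r|\mu_r)+\int H(\sigma^y|\mu^y)\,d\sigma_r(y),\qquad I(\sigma|\mu)=\int I(\sigma^y|\mu^y)\,d\sigma_r(y).$$
Each $\mu^y$ is $1/(2r)$-uniformly log-concave. The Bakry--\'Emery and Talagrand inequalities \cite{BGL} give
$$H(\sigma^y|\mu^y)\le r\,I(\sigma^y|\mu^y),\qquad|b(y)|^2\le4r\,H(\sigma^y|\mu^y),$$
where $b(y)$ is the difference of the barycenters of $\sigma^y$ and $\mu^y$. By \eqref{tweedie}, $\nabla\log(d\sigma_r/d\mu_r)=b/r$, so $I(\sigma_r|\mu_r)\le4I(\sigma|\mu)$. Applying \eqref{HI} to $\sigma_r$, we get
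$$H(\sigma|\mu)\le5r\,I(\sigma|\mu)+\int P_rW_r\,d\sigma ,$$
and a cutoff finishes the proof.
\end{proof}

\subsection{Removing the potential}

The first of the next two lemmas is a factorization argument in the style of Maurey \cite{Mau}. The second is a ground state transformation in the style of Rothaus \cite{Rot}.

\begin{lemma}\label{maurey}
Let $m$ be a probability measure with Poincar\'e constant at most $\lambda$. Let $p\ge2$ and $0\le W\in L^p(m)$. There is $\omega_0\ge0$, with $\|\omega_0\|_p\le5\lambda\|W\|_p$, such that
$$\int W(f-m(f))^2dm\le\int|\nabla f|^2\omega_0\,dm\qquad\text{for all }f\in\cA .$$
\end{lemma}

\begin{proof}
Let $q=p/(p-1)\in(1,2]$. For a finite family $F=(f_1,\dots,f_N)$ in $\cA$, put $u=|F-m(F)|$ and $g=|\nabla F|$. The Poincar\'e inequality for $u^q$ and H\"older's inequality give
$$\|u\|_{2q}^{2q}\le\|u\|_q^{2q}+4\lambda\|u\|_{2q}^{2q-2}\|g\|_{2q}^2 .$$
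Also $\|u\|_q^2\le\|u\|_2^2\le\lambda\|g\|_{2q}^2$, by the Poincar\'e inequality for each $f_j$. Hence $\|u^2\|_q\le5\lambda\|g^2\|_q$.

Let $\mathcal B$ be the set of nonnegative functions with $L^p(m)$ norm at most $5\lambda\|W\|_p$. It is convex and weakly compact. The maps
$$\Phi_F(\omega_0)=\int Wu^2dm-\int\omega_0\,g^2dm$$
are affine and weakly continuous on $\mathcal B$. They form a convex cone, since families can be scaled and concatenated. By the above bound and duality, $\min_{\mathcal B}\Phi_F\le0$ for each $F$. Ky Fan's lemma \cite[Chapter 9]{DJT} provides a single $\omega_0\in\mathcal B$ with $\Phi_F(\omega_0)\le0$ for all $F$.
\end{proof}

\begin{lemma}\label{ground}
Let $m$ have a continuous positive density and satisfy \eqref{pot} with $W\in L^1(m)$. For each $\varepsilon>2m(W)$ there is a probability measure $\nu$, with $H(\nu|m)\le\varepsilon$, such that $\Ent_\nu(g^2)\le2\lambda\int|\nabla g|^2d\nu$ for all $g\in\cA$.
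\end{lemma}

\begin{proof}
Let $Q(\psi)$ be the right-hand side of \eqref{pot}, and put $\mathcal F(\psi)=2Q(\psi)-\Ent_m(\psi^2)$. Let $B$ be a ball. By truncation and mollification, \eqref{pot} holds on $H_0^1(B)$. Thus $\mathcal F(\psi)\ge Q(\psi)\ge\Ent_m(\psi^2)$ there.

Let $\kappa$ be the infimum of $\mathcal F$ over $\psi\in H_0^1(B)$ with $m(\psi^2)=1$. Testing on a cutoff of the constant $1$ shows that $\kappa\le\varepsilon$ if $B$ is large. A minimizing sequence is bounded in $H_0^1(B)$. By Rellich's theorem a subsequence converges in $L^{2+\delta}(B)$ for some $\delta>0$, so the entropies converge. Since $Q$ is lower semicontinuous, a minimizer $\psi$ exists. Set $\nu=\psi^2m$. Then $H(\nu|m)\le\kappa\le\varepsilon$.

For $g\in\cA$, minimality and homogeneity give
$$0\le\mathcal F(\psi g)-\kappa\,\nu(g^2)=2\lambda\int|\nabla g|^2d\nu-\Ent_\nu(g^2)+\mathcal L(g^2),$$
where $\mathcal L$ is the linear form
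$$\mathcal L(u)=2\lambda\int\nabla\psi\cdot\nabla(\psi u)\,dm+\int u\,(2W-\log\psi^2-\kappa)\,d\nu .$$
We have $\mathcal L(1)=0$. For $g^2=1+tu$ with $u\in\cA$ and $t$ small of either sign, the energy and the entropy are $O(t^2)$. This forces $\mathcal L(u)=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{potential}(2) to $f-\mu_r(f)$. Then use \eqref{rot} and Lemma \ref{maurey}. This gives statement (1) with the weight $4r+2(1+r)+\omega_0\le8r+\omega_0$, where $\|\omega_0\|_p\le5(1+r)\|W_r\|_p$. Statement (2) follows from Lemma \ref{ground}. The factors $5(1+r)$ and $2$ are absorbed by adjusting $C_p$ and $c_p$. For the last assertion, argue in the same way with Proposition \ref{potential}(3) and the bound $\|P_rW_r\|_{L^p(\mu)}\le\|W_r\|_{L^p(\mu_r)}$.
\end{proof}

\subsection{Examples}

\subsubsection{Log-concave measures}

Here Proposition \ref{potential}(3) applies for all large $r$ at once. We obtain a weight with linear growth, as proposed in \cite{CGW}, but measured from a set of large mass instead of the origin.

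\begin{corollary}\label{logconcave}
Let $\mu$ have a log-concave density and satisfy \eqref{P}. There is a set $E$ with $\mu(E)\ge1/2$ such that
$$\Ent_\mu(f^2)\le C\int|\nabla f(x)|^2\,\big(\log(en)+\dist(x,E)\big)\,d\mu(x).$$
The weight in parentheses is $1$-Lipschitz, and its mean is at most $1+\log(en)$.
\end{corollary}

By the recent proofs of the KLS conjecture (see \cite{BKL,BK}), the conclusion holds, with other universal constants, for every isotropic log-concave measure. Those proofs are not used elsewhere in this paper.

\begin{proof}
Put $\ell=\log(en)$ and $r_k=C_12^k\ell$ for $k\ge0$, where $C_1$ is a large universal constant. By Proposition \ref{potential}(1), there is a universal $c_0>0$ with $\mu(P_{r_k}(W_{r_k}^2))\le e^{-2c_0r_k}$ for all $k$. By Markov's inequality, the set
$$E=\big\{x:\ P_{r_k}(W_{r_k}^2)(x)\le e^{-c_0r_k}\text{ for all }k\ge0\big\}$$
has measure at least $1/2$. Let $\omega=\ell+\dist(\cdot,E)$. By the Cauchy--Schwarz inequality,
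$$P_rW(x')\le e^{|x-x'|^2/(2r)}\big(P_r(W^2)(x)\big)^{1/2}.$$
Hence $P_{r_k}W_{r_k}\le1$ on $\{\omega\le2^{k+1}\ell\}$, provided $C_1\sqrt{c_0}\ge2$.

Let $\theta(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\theta(t)=0$ otherwise. Put $\chi_k=\theta(\log_2(\omega/\ell)-k)$ for $k\ge0$. Then $\sum_k\chi_k^2=1$ and $|\nabla\chi_k|\le3/\omega$, and $\chi_k$ is supported in $\{2^{k-1}\ell\le\omega\le2^{k+1}\ell\}$. Entropy is subadditive, and Proposition \ref{potential}(3) extends by mollification to Lipschitz functions with compact support. For $f\in C_c^\infty$ we get
\begin{align*}
\Ent_\mu(f^2)\le\sum_k\Ent_\mu(\chi_k^2f^2)&\le\sum_k20r_k\int|\nabla(\chi_kf)|^2d\mu+\mu(f^2)\\
&\le C\int|\nabla f|^2\omega\,d\mu+C\mu(f^2).
\end{align*}
A cutoff extends this to $\cA$, and \eqref{rot} and \eqref{P} remove the last term. Finally $u=\dist(\cdot,E)$ vanishes on half of the mass, so $\mu(u)^2\le\Var_\mu(u)\le1$.
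\end{proof}

\subsubsection{Exponential measure}

Let $d\mu=\prod_ie^{-2|x_i|}dx_i$ with $n\ge2$, which satisfies \eqref{P}. We claim that for every $r\ge0$, any weight $\omega$ in \eqref{wlsi} for $\mu_r$ obeys
$$\|\omega\|_{L^2(\mu_r)}\ge c\log n .$$
Choose $t$ with $\mu_r(y_1>t)=1/n$, and let $f_i=\min((y_i-t)_+,1)$. The marginal density of $\mu_r$ has a $2$-Lipschitz logarithm, so $\mu_r(f_i^2)\ge e^{-2}/n$. By Jensen's inequality, $\Ent_{\mu_r}(f_i^2)\ge\mu_r(f_i^2)\log n$. On the other hand, $\sum_i|\nabla f_i|^2$ is at most the number of coordinates exceeding $t$, whose second moment is at most $2$. Summing \eqref{wlsi} over $i$ gives $e^{-2}\log n\le\sqrt2\,\|\omega\|_2$.

Thus the order $\log n$ is optimal both for the time and for the weight in Theorem \ref{main}(1). It is also optimal in Corollary \ref{logconcave}.

\subsubsection{Measures which need smoothing}

We first answer the question of \cite{CGW} in its original form.

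\begin{proposition}
For every locally bounded $\omega\ge0$ on $\R$, there is a probability measure with a smooth positive density which satisfies a Poincar\'e inequality, but does not satisfy \eqref{wlsi} with any multiple of $\omega$.
\end{proposition}

\begin{proof}
Let $b$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $I_k=[2k,2k+1]$ and $D_k=k(1+\sup_{I_k}\omega)$. Let $d\mu=Z^{-1}e^{-V}dx$ with
$$V(x)=\sqrt{1+x^2}+\sum_{k\ge1}D_k\,b(|x|-2k).$$
Since $V$ is even and $V'\ge1/\sqrt2$ on $[1,\infty)$, a Poincar\'e inequality holds \cite{BBCG}. On $I_k$ we have $|V'|\le1$, and $\mu(I_k)\le Ce^{-D_k}$. Let $f_k$ be the translate to $I_k$ of a fixed bump function. Then
$$\Ent_\mu(f_k^2)\ge(D_k-C)\,\mu(f_k^2),\qquad\int(f_k')^2\omega\,d\mu\le C\sup_{I_k}\omega\cdot\mu(f_k^2).$$
Let $k\to\infty$.
\end{proof}

This obstruction sits in the far tail. The next one affects the whole mass, and it survives a small amount of smoothing.

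\begin{proposition}\label{torus}
There is $r_0>0$ such that, for infinitely many $n$, some $\mu$ satisfying \eqref{P} has the following properties for all $0\le r\le r_0$.
\begin{enumerate}
\item Every weight $\omega$ in \eqref{wlsi} for $\mu_r$ has mean at least $c\sqrt n$.
\item If $|\nu(A)-\mu_r(A)|\le1/4$ for all Borel sets $A$, then the logarithmic Sobolev constant of $\nu$ is at least $c\sqrt n$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a dilation, it is enough to bound the Poincar\'e constant by a universal constant. Let $m$ be a large multiple of $6$. By Gallager's theorem \cite{Gal}, there is an $m\times m/2$ matrix $B$ of zeros and ones, with three ones in each row and six in each column, such that every nonzero solution of $B^Tz=0$ modulo $2$ has at least $\delta m$ nonzero entries. Here $\delta>0$ is universal. The same then holds for solutions $z\in\Z^m$, as one sees by dividing $z$ by a power of $2$. Also $\|B\|_\op\le5$.

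Identify $\T=\R/2\pi\Z$ with the unit circle of $\R^2$, and let $n=2m^2$. Take $\theta\in\T^m$ and $\phi^1,\dots,\phi^m\in\T^{m/2}$ independent and uniform. Let $\mu$ be the law of
$$X=(\theta+B\phi^1,\dots,\theta+B\phi^m)\in(\T^m)^m\subset\R^n .$$
This is the Haar measure of a subtorus $\Gamma$, and it is centered.

The characters of $\Gamma$ are the restrictions of $x\mapsto\exp(i\sum_jz^j\cdot x^j)$, with $z^j\in\Z^m$. They diagonalize the Laplacian of $\Gamma$. The eigenvalue is the squared length of the projection of $(z^1,\dots,z^m)$ onto the Lie algebra of $\Gamma$. If some $B^Tz^j\ne0$, testing against a column of $B$ placed in block $j$ shows that it is at least $1/6$. Otherwise $z=\sum_jz^j$ satisfies $B^Tz=0$, and $z\ne0$ if the character is nontrivial. Testing against $(z,\dots,z)$ then gives at least $|z|^2/m\ge\delta$. The intrinsic gradient is no longer than the ambient one, so the Poincar\'e constant of $\mu$ is at most $\max(6,1/\delta)$.

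Let $T_0=B\,\T^{m/2}$, and let $d$ be the flat distance on $\T^m$. The set $T_0$ is covered by $(C/\varepsilon)^{m/2}$ balls of radius $\varepsilon\sqrt m$, and a ball of radius $2\varepsilon\sqrt m$ has Haar measure at most $(C\varepsilon)^m$. So we can fix a universal $\varepsilon>0$ such that $d(\theta-\tau,T_0)\ge\varepsilon\sqrt m$ with probability at least $1-e^{-m}$, for each $\tau\in\T^m$.

Let $f_\tau$ be the Euclidean distance in $\R^n$ to the set $(\tau+T_0)^m$. Comparing chords with arcs gives
$$\tfrac2\pi\sqrt m\;d(\theta-\tau,T_0)\le f_\tau(X)\le\sqrt m\;d(\theta,\tau).$$
Let $\mathcal N$ be an $\varepsilon\sqrt m/10$-net of $\T^m$ with at most $C^m$ points. Choose $r_0$ so that $\sqrt{r_0}\,|G|\le\varepsilon m/10$ with probability at least $1-e^{-m}$. For $r\le r_0$ we obtain
\begin{equation}\label{sep}
\mu_r\Big(\min_{\tau\in\mathcal N}f_\tau\le\frac{\varepsilon m}5\Big)\ge1-e^{-m},\qquad\max_{\tau\in\mathcal N}\mu_r\Big(f_\tau\le\frac{\varepsilon m}2\Big)\le2e^{-m}.
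\end{equation}

For (2), it follows from \eqref{sep} that some $\tau\in\mathcal N$ has $\nu(f_\tau\le\varepsilon m/5)\ge C^{-m}/2$, while the $\nu$-median of $f_\tau$ is at least $\varepsilon m/2$. If $\nu$ has logarithmic Sobolev constant $\lambda$, Herbst's argument gives $C^{-m}/2\le C\exp(-cm^2/\lambda)$. Hence $\lambda\ge cm$.

For (1), put $g_\tau^2=e^{-Mf_\tau}/\sum_{\tau'\in\mathcal N}e^{-Mf_{\tau'}}$, with $M$ a large universal constant. Then $\sum_\tau|\nabla g_\tau|^2\le M^2$. Given $Y\sim\mu_r$, draw $\tau$ with probabilities $g_\tau^2(Y)$. By \eqref{sep}, the event $\{f_\tau(Y)\le\varepsilon m/2\}$ has probability at least $1/2$. Under the product of the laws of $Y$ and $\tau$, it has probability at most $2e^{-m}$. The relative entropy of the joint law with respect to this product is $\sum_\tau\Ent_{\mu_r}(g_\tau^2)$, which is therefore at least $m/2-C$. If $\omega$ is integrable, we may apply \eqref{wlsi} to each $g_\tau$ after mollification and cutoff. Summing gives $m/2-C\le M^2\mu_r(\omega)$.
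\end{proof}

\section{Properties and applications}

In this section $\mu$ satisfies \eqref{P}, and $r=C\log(en)$ with $C$ a large universal constant. We let $m=\mu_r$. If $\mu$ meets the additional assumption of Theorem \ref{main}, we may also take $m=\mu$.

\subsection{Concentration of measure}

A Poincar\'e inequality gives exponential tails, so a union bound controls the maximum of $N$ centered $1$-Lipschitz functions only by a multiple of $\log N$. Theorem \ref{main} gives Gaussian growth in $N$.

\begin{corollary}\label{conc}
For all $N\ge2$ and all $1$-Lipschitz functions $f_1,\dots,f_N$,
$$\int\max_{j\le N}|f_j-m(f_j)|\,dm\le C\sqrt{\log(en)\log N}.$$
Moreover, for every norm $\|\cdot\|$ on $\R^n$, we have $\E\|X\|\le C\sqrt{\log(en)}\;\E\|G\|$.
\end{corollary}

\begin{proof}
Let $\nu$ be given by Theorem \ref{main}(2). By Pinsker's inequality we can couple $U\sim m$ and $U'\sim\nu$ so that $\mathbb P(U\ne U')\le1/(4n)$.

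Let $f$ be $1$-Lipschitz with $m(f)=0$. Its variance under both measures is at most $Cr$, so Chebyshev's inequality and the coupling give $|\nu(f)|\le C\sqrt r$. By Herbst's argument, $f(U')$ has subgaussian norm at most $C\sqrt r$. Also $|f(U)|\le|U|+\E|U|$, and
$$\E\big[(|U|+\E|U|)\mathbf 1_{U\ne U'}\big]\le\sqrt{1+r}.$$
The first assertion follows from a union bound under $\nu$.

For the second, take $m=\mu_r$, so that $\E\|X\|\le\E\|U\|$. The process $t\mapsto t\cdot U'$ has increments with subgaussian norm at most $C\sqrt r\,|t-t'|$. The majorizing measure theorem \cite{Tal} gives $\E\|U'\|\le C\sqrt r\,\E\|G\|$. The event $\{U\ne U'\}$ contributes at most $\sqrt{1+r}\,\max_{|x|=1}\|x\|\le C\sqrt r\,\E\|G\|$.
\end{proof}

For isotropic log-concave vectors, the norm comparison is due to Eldan and Lehec \cite{EL}; its sharp form is in \cite{Biz}. Here only the spectral gap is needed. By \eqref{sep}, the first assertion is false in general for $\mu$ itself.

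\subsection{Entropic convergence}

Theorem \ref{main}(1) provides an almost constant diffusion coefficient for which the associated tempered diffusion converges exponentially in entropy, as in \cite[Section 3.2]{CGW}. We can also treat the ordinary Langevin diffusion. Let $(T_t)$ be the symmetric semigroup on $L^2(m)$ associated with the form $\int|\nabla f|^2dm$.

\begin{corollary}
For each $t>0$ there is $W^t\ge0$, with $m(W^t)\le e^{-cr}$, such that every probability density $g$ with respect to $m$ satisfies
$$\Ent_m(T_tg)\le e^{-t/(5r)}\Ent_m(g)+\int g\,W^t\,dm .$$
\end{corollary}

\begin{proof}
By Proposition \ref{potential}, $m$ satisfies \eqref{pot} with $\lambda=20r$ and $m(W)\le e^{-cr}$. Let $g$ be bounded and bounded away from $0$. The entropy dissipation identity gives
$$\frac d{dt}\Ent_m(T_tg)=-I(T_tg\cdot m|m)\le-\frac1{5r}\Big(\Ent_m(T_tg)-\int g\,T_tW\,dm\Big).$$
Gronwall's lemma yields the claim with $W^t=\frac1{5r}\int_0^te^{-(t-s)/(5r)}T_sW\,ds$. General densities follow by truncation and lower semicontinuity of the entropy.
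\end{proof}

For instance, start the diffusion for $\mu_r$ from $N(x,r\Id)$, with $x$ drawn from $\mu$. These initial laws average to $\mu_r$, and their mean relative entropy is at most $n/(2r)$. The mean relative entropy at time $t$ is therefore at most
$$\frac n{2r}\,e^{-t/(5r)}+e^{-cr},$$
which is small after a time of order $\log^2(en)$. The usual $L^2$ estimate needs a time proportional to the logarithm of the initial $\chi^2$-divergence, and that logarithm can be of order $n/r$.

\end{document}
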